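\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{Zero-dimensional Cuntz semigroups:\\ retracts and interpolation beyond the simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} Thiel and Vilalta asked whether every zero-dimensional, weakly cancellative Cu-semigroup with (O5) has Riesz interpolation, and whether it is a retract of an algebraic, weakly cancellative Cu-semigroup with (O5) and (O6). We show that both answers are negative. The second is negative even for the Cuntz semigroup of a separable, nuclear, $\mathcal Z$-stable C*-algebra of stable rank one, where interpolation does hold and the obstruction is an extension class in K-theory. Both counterexamples depend on compact elements in quotients. A countably based Cu-semigroup without such elements is a retract of the required kind if and only if it is zero-dimensional, weakly cancellative and satisfies (O5) and (O7). This extends the known theorem for simple, stably projectionless C*-algebras of stable rank one to arbitrary ideal lattices.
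}\end{quote}

\section{Introduction}

For the positive cone of a partially ordered abelian group, Riesz decomposition and Riesz interpolation are equivalent. The countably generated intervals of a cone with these properties form a Cu-semigroup, which we call an `interval semigroup'. The standard example is the Cuntz semigroup of a C*-algebra of real rank zero and stable rank one. Such a semigroup is determined by its compact elements, that is, by projections.

A general Cu-semigroup may have few compact elements or none, and decomposition must then be understood approximately. [Thiel and Vilalta, 2022] define a covering dimension for Cu-semigroups, for which dimension zero is an approximate form of Riesz decomposition. Retracts of interval semigroups have dimension zero, and Theorem 7.10 of that paper is a converse: a countably based, {\em simple}, zero-dimensional, weakly cancellative Cu-semigroup with (O5) is a retract of an interval semigroup. Riesz interpolation follows. Section 7 of the same paper asks whether these conclusions hold in general:
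\begin{itemize}
\item[(Q1)] Is every zero-dimensional, weakly cancellative Cu-semigroup with (O5) a retract of an interval semigroup?
\item[(Q2)] Does every such Cu-semigroup have Riesz interpolation?
\end{itemize}
Two other results bear on these questions. [Antoine, Perera, Robert and Thiel, 2022] prove interpolation for the Cuntz semigroups of all C*-algebras of stable rank one. [Asadi-Vasfi, Thiel and Vilalta, 2023] show, under suitable hypotheses, that the soft part of a non-simple Cuntz semigroup is a retract of the whole. The first result provides no retraction, and in the second the larger semigroup is given in advance.

We answer both questions. In section \ref{inter} we delete some compact elements from an interval semigroup and find that the axioms survive while interpolation does not. So (Q1) and (Q2) both fail. By the interpolation theorem just quoted, this example cannot come from a C*-algebra of stable rank one, and one might still expect (Q1) to hold for such algebras. In section \ref{obs} we show that it does not (\ref{mainB}). A retraction would force certain extension classes, attached to different quotients of the algebra, to have a common origin, and we arrange that they have none.

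Both examples have a quotient containing a compact element that does not lift to a compact element. In sections \ref{thin} and \ref{retr} we assume that no quotient has a nonzero compact element. We then characterize the countably based retracts of interval semigroups (\ref{mainC}). The only condition to be added to those in (Q1) is (O7), which holds in the Cuntz semigroup of every C*-algebra. In the simple case Thiel and Vilalta build the required group from the elements with `thin boundary', which form a cancellative monoid. Without simplicity these elements need not cancel. We use them instead as the values of a measure on a lattice-ordered group, and we give that group a new order.

\section{Background}

We fix notation and state the results that we quote. The general reference is [Antoine, Perera and Thiel, 2018]. All monoids are commutative.

\subsection*{Cu-semigroups}

In a partially ordered set, $x\ll y$ means that every increasing sequence with a supremum above $y$ has a term above $x$. An element $x$ is {\em compact} if $x\ll x$. A {\em Cu-semigroup} is a partially ordered monoid with least element $0$ in which increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and suprema of increasing sequences. It is {\em countably based} if the terms of these $\ll$-increasing sequences can be taken from a countable set, called a {\em basis}. It is {\em algebraic} if they can be taken compact.

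We write $\infty x=\sup_n nx$. The following approximations are used without comment. If $x\ll y$, then $x\ll z\ll y$ for some $z$. If $x\ll y_1+y_2$, then $x\ll y_1'+y_2'$ for some $y_i'\ll y_i$. If $x\ll\infty y$, then $x\ll ny'$ for some $n\geq1$ and $y'\ll y$.

An {\em ideal} $I$ is a downward closed submonoid that is closed under suprema of increasing sequences. The ideal generated by $x$ is $\{y:y\leq\infty x\}$. The quotient $S/I$ is ordered by putting $x\leq y$ when $x\leq y+z$ for some $z\in I$. The quotient map preserves $\ll$ and suprema.

We consider the following conditions on a Cu-semigroup.
\begin{itemize}
\item[(O5)] If $x+y\leq z$, $x'\ll x$ and $y'\ll y$, there is $c$ with $x'+c\leq z\leq x+c$ and $y'\ll c$. (We mostly use this with $y=0$.)
\item[(O6)] If $x'\ll x\leq y_1+y_2$, there are $z_i\leq x,y_i$ with $x'\leq z_1+z_2$.
\item[(O7)] If $x_i'\ll x_i\leq w$ for $i=1,2$, there is $x$ with $x_1',x_2'\ll x\leq w,\,x_1+x_2$.
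\item[(W)] {\em Weak cancellation}: if $x+z\ll y+z$, then $x\ll y$.
\item[(Z)] {\em Dimension zero}: if $x'\ll x\leq y_1+y_2$, there are $z_i\ll y_i$ with $x'\ll z_1+z_2\ll x$.
\item[(R)] {\em Riesz interpolation}: if $x_1,x_2\leq y_1,y_2$, there is $z$ with $x_1,x_2\leq z\leq y_1,y_2$.
\end{itemize}
By induction, (O7) and (Z) extend to any finite number of terms, so (Z) agrees with the definition in [Thiel and Vilalta, 2022]. To verify (Z) it is enough to find $z_i\leq y_i$ with $x'\ll z_1+z_2\leq x$. Clearly (Z) implies (O6), and (R) implies (O7). Under (W), compact elements cancel from inequalities, and summands of compact elements are compact. Under (O5), a compact element below $x$ is a summand of $x$.

\subsection*{Interval semigroups and retracts}

An {\em interpolation group} is a partially ordered abelian group $G$ satisfying (R). Equivalently, $G^+$ has {\em refinement}: if $p_1+p_2=q_1+q_2$ in $G^+$, there are $z_{ij}\in G^+$ with row sums $p_i$ and column sums $q_j$. An {\em interval} is a nonempty, upward directed, downward closed subset of $G^+$. The intervals with a countable cofinal subset form a Cu-semigroup $\Lambda(G^+)$, ordered by inclusion, in which the sum of two intervals is generated by the sums of their elements. Its compact elements are the principal intervals, which we identify with the elements of $G^+$. These {\em interval semigroups} are exactly the algebraic Cu-semigroups with (W), (O5) and (O6) [Antoine, Perera and Thiel, 2018, \S5.5]. This last description is the one used in the original statement of (Q1).

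A Cu-semigroup $S$ is a {\em retract} of $T$ if there are additive, monotone maps $\iota\colon S\to T$ and $\sigma\colon T\to S$, both preserving suprema of increasing sequences, such that $\iota$ preserves $\ll$ and $\sigma\iota=\mathrm{id}$. The next lemma is essentially in [Thiel and Vilalta, 2022].

\begin{lemma}\label{nec}
A retract of an interval semigroup satisfies {\rm(W), (O5), (O7), (Z)} and {\rm(R)}.
\end{lemma}
\begin{proof}
An interval semigroup satisfies (Z) by refinement. It satisfies (R) because the intersection of two intervals is upward directed, by interpolation in $G$. To transfer (O5), (Z) and (R) to the retract, apply $\iota$ to the hypotheses and $\sigma$ to the witnesses. Where the conclusion contains a relation $x'\ll\cdots$, first replace $x'$ by an element $x''$ with $x'\ll x''\ll x$. Then (O7) follows from (R). Finally, if $x+z\ll y+z$, choose $y'\ll y$ with $x+z\ll y'+z$. Then $\iota x\ll\iota y'$, so $x\leq y'\ll y$.
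\end{proof}

\subsection*{Cuntz semigroups of C*-algebras}

We use the following facts about separable C*-algebras.
\begin{itemize}
\item[(C1)] The functor $\Cu$ preserves inductive limits, ideals and quotients, and $\Cu(A)$ is countably based and satisfies (O5) and (O6) [Antoine, Perera and Thiel, 2018]. It also satisfies (O7) [Antoine, Perera, Robert and Thiel, 2021].
\item[(C2)] If $A$ has stable rank one, then $\Cu(A)$ satisfies (W) [R\o rdam and Winter, 2010], and its compact elements are the Murray--von Neumann classes of projections in $A\otimes\K$ [Coward, Elliott and Ivanescu, 2008]. Binary infima exist, and $(x\wedge y)+z=(x+z)\wedge(y+z)$ [Antoine, Perera, Robert and Thiel, 2022]. If $A$ also has real rank zero, then $\Cu(A)$ is the interval semigroup of its monoid of projection classes.
\item[(C3)] Condition (Z) passes to inductive limits. It holds for $\Cu(A)$ if $A$ absorbs the Jacelon--Razak algebra $\mathcal W$ tensorially [Thiel and Vilalta, 2022, \S3].
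\item[(C4)] Consider an extension whose ideal and quotient have real rank zero and stable rank one. It has stable rank one if its index map vanishes, and real rank zero if its exponential map vanishes [Lin and R\o rdam, 1995].
\end{itemize}

\section{Failure of interpolation}\label{inter}

Order $G=\Q^3$ by declaring $(h,a,b)\geq0$ when $h>0$, or when $h=0$ and $a,b\geq0$. This group is lattice-ordered, so $T=\Lambda(G^+)$ is an interval semigroup. Let $J\subseteq T$ be the ideal of intervals whose members all have $h=0$. For a nonzero compact $e\in J$, put $e^\circ=\sup_n(1-\frac1n)e$. This element lies below $e$ and is not compact.

\begin{definition}
Let $S_0\subseteq T$ be the union of $J$ and the set of non-compact elements.
\end{definition}

Every nonzero element of $T$ dominates a nonzero compact element of $J$. If $x\in S_0\setminus J$ and $p\leq x$ is compact, then $x=p+c$ with $c\neq0$. Hence
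\begin{equation}\label{room}
p+e\leq x\quad\text{for some nonzero compact }e\in J.
\end{equation}

\begin{lemma}\label{sub}
The set $S_0$ is a countably based Cu-semigroup. Its order, addition, suprema and relation $\ll$ are those of $T$.
\end{lemma}
\begin{proof}
A sum with a non-compact term is non-compact, so $S_0$ is a submonoid. It is closed under suprema of increasing sequences, because a compact supremum is attained. Suppose that $x\in S_0\setminus J$ and $x'\ll x$ in $T$. Choose a compact $p$ with $x'\leq p\leq x$, and $e$ as in (\ref{room}). Then $p+e^\circ\in S_0$ and $x'\ll p+e^\circ\ll x$. So every element of $S_0$ is the supremum of a sequence that is $\ll$-increasing in $T$ and whose terms are of the form $p+e^\circ$ or compact in $J$. There are countably many such terms, and the assertions follow.
\end{proof}

\begin{proposition}\label{axioms}
The semigroup $S_0$ satisfies {\rm(W), (O5)} and {\rm(Z)}.
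\end{proposition}
\begin{proof}
Weak cancellation is inherited from $T$. For (O5), let $x+y\leq z$, $x'\ll x$ and $y'\ll y$ in $S_0$. Choose a compact $p\in T$ with $x'\leq p\leq x$, and write $z=p+c$. If $z\in J$ then $c\in J$. Otherwise $z$ is not compact, and neither is $c$. So $c\in S_0$. We have $x'+c\leq z\leq x+c$, and $p+y'\ll x+y\leq p+c$ gives $y'\ll c$.

For (Z), let $x'\ll x\leq y_1+y_2$. If $x\in J$, the witnesses provided by $T$ lie in $J$. Otherwise choose a compact $p$ with $x'\leq p\leq x$, and $e$ as in (\ref{room}). Write $p+e=q_1+q_2$ with compact $q_i\leq y_i$, and put
$$z_i=q_i\ \text{ if }q_i\in J,\qquad z_i=(q_i-\tfrac12e)+(\tfrac12e)^\circ\ \text{ if }q_i\notin J.$$
In the second case $q_i$ has positive first coordinate, so $q_i-\frac12e\in G^+$. In both cases $z_i\in S_0$ and $z_i\leq q_i\leq z_i+\frac12e$. Adding these inequalities and cancelling $e$ gives $p\leq z_1+z_2\leq x$. As $p$ is compact, $x'\ll z_1+z_2$.
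\end{proof}

\begin{theorem}\label{mainA}
There is a countably based, zero-dimensional, weakly cancellative Cu-semigroup with {\rm(O5)} that does not have Riesz interpolation. It is not a retract of an interval semigroup.
\end{theorem}
\begin{proof}
Take $S_0$. Let $p=(1,0,0)$, $e_1=(0,1,0)$ and $e_2=(0,0,1)$, and consider the elements
$$x_i=(p-e_i)+e_i^\circ,\qquad y_i=p+e_i^\circ$$
of $S_0$. Then $x_1,x_2\leq p\leq y_1,y_2$. Let $z\in T$ be any interpolant. As an interval, $z$ contains an upper bound of $p-e_1$ and $p-e_2$, whose join in $G$ is $p$. Each member of $z$ lies below $p+e_1$ and $p+e_2$, whose meet is $p$. So $z=p$, which is not in $S_0$. The last assertion follows from \ref{nec}.
\end{proof}

\section{An obstruction in K-theory}\label{obs}

We now construct a counterexample to (Q1) that does have interpolation. It uses the fact that a homomorphism can carry torsion in $K_1$ to a nonzero class in $K_0$ with coefficients, as in the total K-theory of [Dadarlat and Loring, 1996].

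\subsection*{The algebra}

Let $H=\Q\oplus\Z/2$, with positive cone consisting of $0$ and the elements with positive first coordinate. Let $t$ be its element of order two. Every countable, simple, non-cyclic, weakly unperforated interpolation group with order unit occurs, together with any countable $K_1$-group, for a simple unital AH algebra of real rank zero and bounded dimension [Elliott and Gong, 1996]. Choose such algebras $B$ and $D$ with
$$K_0(B)=H,\quad K_1(B)=0,\qquad K_0(D)=\Q,\quad K_1(D)=H,$$
and with units of class $(1,0)$ and $1$. They have stable rank one, are $\mathcal Z$-stable, and are tracially AF [Lin, 2001].

Let $E(D)$ be an extension of $B$ by $D\otimes\K$, with Busby invariant $\beta$ and class $\xi\in KK^1(B,D)$; we choose it in \ref{kk}. A unital homomorphism $\rho\colon D\to C$ induces a map between the corona algebras of the stabilizations. Composing $\beta$ with this map defines an extension
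$$0\to C\otimes\K\to E(C)\to B\to0$$
of class $\rho_*\xi$. A unital homomorphism $C\to C'$ that commutes with the maps from $D$ induces a homomorphism $E(C)\to E(C')$ over the identity of $B$. It is surjective if $C\to C'$ is.

\begin{lemma}\label{kk}
The extension $E(D)$ and a unital homomorphism $\psi\colon D\to B$ can be chosen so that:
\begin{enumerate}
\item the exponential map $K_0(B)\to K_1(D)$ of $E(D)$ is injective;
\item for the extension $E(B)$ defined by $\psi$, no element $v\in K_0(E(B))$ with $2v=0$ maps to $t$ in the quotient.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the universal coefficient theorem [Rosenberg and Schochet, 1987]. Since $\Ext(\Q,H)=0$, it gives
$$KK^1(B,B)\cong\Ext(H,H)\cong\Ext(\langle t\rangle,H)\cong\Z/2.$$
Let $\omega$ be the nonzero element. The same theorem shows that $D$ is KK-equivalent to $U\oplus SB$, where $U$ is the universal UHF algebra and $SB$ is the suspension of $B$. Let $\xi\in KK(SB,D)=KK^1(B,D)$ correspond to the inclusion of the second summand. As $B$ is nuclear, $\xi$ is the class of an extension $E(D)$, and (1) holds.

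Let $\alpha\in KK(D,B)$ be $\omega$ on the summand $SB$ and, on the summand $U$, a class for which $\alpha_*\colon K_0(D)\to K_0(B)$ is $q\mapsto(q,0)$. Then the product of $\xi$ and $\alpha$ is $\omega$. By [Dadarlat, 2004], a KK-class between simple unital tracially AF algebras, with nuclear domain satisfying the universal coefficient theorem, agrees on total K-theory with a unital homomorphism if it is positive and unital on $K_0$. Let $\psi$ be such a homomorphism for $\alpha$. By [Dadarlat and Loring, 1996], the difference $[\psi]-\alpha$ is a pure extension class in $\Ext(K_1(D),K_0(B))=\Ext(H,H)$. The nonzero element of this group does not split over the finite subgroup $\langle t\rangle$, so it is not pure. Hence $[\psi]=\alpha$.

So $E(B)$ has class $\omega$. This means that $0\to H\to K_0(E(B))\to H\to0$ does not split over $\langle t\rangle$, which is (2).
\end{proof}

For $n\geq1$ let $C_n=B^n\oplus D$, with the map $d\mapsto(\psi(d),\dots,\psi(d),d)$ from $D$. Let $C$ be the inductive limit of the $C_n$ under the maps $(b,d)\mapsto(b,\psi(d),d)$, and put
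$$A=E(C)=\varinjlim E(C_n).$$
This algebra is separable and nuclear. It is $\mathcal Z$-stable, because $\mathcal Z$-stability passes to inductive limits and extensions [Toms and Winter, 2007]. Since $K_1(B)=0$, (C4) shows that $A$, $E(D)$, $E(C_n)$ and $E(B^n)$ have stable rank one, and that $E(B^n)$ has real rank zero.

\subsection*{Dimension zero}

\begin{proposition}\label{dimA}
The semigroup $\Cu(A)$ is zero-dimensional.
\end{proposition}
\begin{proof}
By (C3) it suffices to treat $S=\Cu(E(C_n))$. Let $I\subseteq J$ be the ideals of $S$ given by $D\otimes\K$ and $C_n\otimes\K$, and let $\pi\colon S\to S/I$ be the quotient map. Both $J$ and $S/I=\Cu(E(B^n))$ are interval semigroups. The ideal $I=\Lambda(\Q^+)$ is simple and totally ordered, and in it $Nc\leq Ns$ implies $c\leq s$.

Let $x'\ll x\leq y_1+y_2$. If $x\in J$, apply (Z) in $J$ to the inequality $x\leq(x\wedge y_1)+(x\wedge y_2)$, which holds by (C2). So assume that $x\notin J$. Choose $x'\ll x_0\ll x_1\ll x_2\ll x_3\ll x$, and $r$ with $x_2+r\leq x\leq x_3+r$.

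We claim that $r$ dominates a nonzero element of $I$. If not, a positive element representing $r$ annihilates the ideal given by $D\otimes\K$. That ideal is essential in the quotient $E(D)$ of $E(C_n)$, since $B$ is simple and $\beta\neq0$. So $r$ vanishes in $\Cu(E(D))$, and the image of $x$ there is compact. It is therefore the class of a projection. By \ref{kk}(1) this projection has zero class in $K_0(B)$, so its image in $B\otimes\K$ is zero. Then $x\in J$, a contradiction. We may thus fix a nonzero $s\in I$ with $x_2+s\leq x$. The largest element of $I$ is $\infty s$.

Choose a compact $p\in S/I$ with $\pi(x_1)\leq p\leq\pi(x_2)$, and write $p=p_1+p_2$ with compact $p_i\leq\pi(y_i)$. Let $b_0$ be a lift of $p_1$ with $b_0+\infty s=b_0$, and put $b=b_0\wedge x_2\wedge y_1$. Since addition distributes over infima,
$$b+\infty s=b_0\qquad\text{and}\qquad b+y_2=(b_0+y_2)\wedge(x_2+y_2)\wedge(y_1+y_2)\geq x_1.$$
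Hence there are $a\ll a'\ll b$ with $\pi(a)=p_1$ and $x_0\leq a+y_2$. As $b\leq a+\infty s$, we have $a'\ll a+Ns$ for some $N\geq1$.

Choose $a=a_0\ll a_1\ll\dots\ll a_{2N}=a'$. For $0\leq k<N$, (O5) gives $c_k$ with
$$a_{2k}+c_k\leq a_{2k+2}\leq a_{2k+1}+c_k.$$
Then $a+\sum c_k\leq a'\ll a+Ns$, so $\sum c_k\leq Ns$. The $c_k$ therefore lie in $I$, and the least of them satisfies $c_k\leq s$. For this $k$ put $z'=a_{2k+1}$ and $z=a_{2k+2}$. Thus $a\leq z'\ll z\leq b$ and $z\leq z'+s$.

Finally, take $c$ with $z'+c\leq x_2\leq z+c$. Then
$$x'\ll x_0\leq(z+c)\wedge(z+y_2)=z+(c\wedge y_2)\leq z'+s+c\leq x_2+s\leq x.$$
Since $z\leq y_1$ and $c\wedge y_2\leq y_2$, this proves (Z).
\end{proof}

\subsection*{The obstruction}

\begin{proposition}\label{noretr}
The semigroup $\Cu(A)$ is not a retract of any algebraic, weakly cancellative Cu-semigroup with {\rm(O5)}.
\end{proposition}
\begin{proof}
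Suppose that $\iota\colon\Cu(A)\to T$ and $\sigma\colon T\to\Cu(A)$ form such a retraction. Let $\pi\colon\Cu(A)\to\Cu(B)$ be the quotient map. Its kernel is generated by the compact element $u=[1_C]$. The $n$-th coordinate $\varepsilon_n\colon C\to B$ induces a quotient map $\pi_n\colon\Cu(A)\to\Cu(E(B))$, through which $\pi$ factors.

Let $h=(1,0)+t$ and $h'=(1,0)$ in $H^+$, so that $2h=2h'$. These are compact elements of $\Cu(B)$. So there are $x_0\ll x_1\ll x_2$ in $\Cu(A)$ that all map to $h$, and $x_0'\ll x_1'\ll x_2'$ that all map to $h'$. From $2x_2\leq2x_0'+\infty u$ and $2x_2'\leq2x_0+\infty u$ we obtain $N$ with
$$2x_1\leq2x_0'+Nu\qquad\text{and}\qquad2x_1'\leq2x_0+Nu.$$
Choose compact $m,m'\in T$ with $\iota x_0\leq m\leq\iota x_1$ and $\iota x_0'\leq m'\leq\iota x_1'$. Then $\pi\sigma m=h$ and $\pi\sigma m'=h'$.

The first inequality above gives $2m+k=2m'+N\iota u$ for some $k\in T$. The second gives $2m+k\leq2m+2N\iota u$. So $k\leq2N\iota u$, and $k$, being compact, is a summand of $2N\iota u$. Applying $\sigma$, we find that $\sigma k$ is a summand of $2Nu$. It is therefore the class of a projection in $C\otimes\K$, and
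\begin{equation}\label{rel}
2\sigma m+\sigma k=2\sigma m'+Nu.
\end{equation}

Next we show that $\pi_n\sigma m$ is compact for every $n$. Since $\Cu(E(B))$ is algebraic and $x_1\ll x_2$, there is a compact $q\geq\pi_nx_1$. Choose a lift $y\geq x_1$ of $q$, and $y'\ll y$ with $\pi_ny'=q$. Both $m$ and $\iota y'$ are way below $\iota y$, so some compact $m''\leq\iota y$ dominates them. Then $\pi_n\sigma m''=q$, and $m$ is a summand of $m''$. So $\pi_n\sigma m$ is a summand of $q$, and hence compact. The same holds for $m'$.

We can now form $v_n=[\pi_n\sigma m]-[\pi_n\sigma m']\in K_0(E(B))$, which maps to $h-h'=t$. Put $g=N[u]-[\sigma k]\in K_0(C)$. By (\ref{rel}), $2v_n=(\varepsilon_n)_*g$, viewed in the $K_0$-group of the ideal of $E(B)$. The element $g$ comes from some $K_0(C_j)$. For $n>j$ we therefore have $(\varepsilon_n)_*g=\psi_*(d)$, where $d\in K_0(D)=\Q$ is its last component. Then $v=v_n-\psi_*(d/2)$ maps to $t$ and satisfies $2v=0$. This contradicts \ref{kk}(2).
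\end{proof}

Together, \ref{dimA} and \ref{noretr} give the following.

\begin{theorem}\label{mainB}
There is a separable, nuclear, $\mathcal Z$-stable C*-algebra of stable rank one whose Cuntz semigroup is zero-dimensional but is not a retract of an interval semigroup.
\end{theorem}

\section{Thin elements}\label{thin}

We turn to the positive result.

\begin{definition}
A Cu-semigroup is {\em residually projectionless} if none of its quotients contains a nonzero compact element. An element $a$ is {\em thin} if $a\ll a+c$ whenever $a\ll\infty c$.
\end{definition}

Thinness adapts the notion of thin boundary in [Thiel and Vilalta, 2022, \S6] to the non-simple case. From here until \ref{mainC}, $S$ is a countably based, residually projectionless Cu-semigroup satisfying (W), (Z), (O5) and (O7).

\subsection*{Approximation}

The first part of the next lemma says that all elements are strongly soft in the sense of [Thiel and Vilalta, 2024b].

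\begin{lemma}\label{small}
\begin{enumerate}
\item If $x'\ll x$ and $w\ll\infty x$, there is $s$ with $x'+s\ll x$ and $w\ll\infty s$.
\item If $x'\ll x\leq\infty d$, there is $t\leq x,d$ with $x'\ll\infty t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $x'\ll x_1\ll x_2\ll x$, and $r$ with $x_1+r\leq x\leq x_2+r$. Modulo the ideal generated by $r$, the element $x$ is compact, hence zero. So $x\leq\infty r$, and any sufficiently large $s\ll r$ will do.

(2) Choose $x'\ll x''\ll x$ and $n$ with $x''\leq nd$. By (Z) there are $z_j'\ll z_j\ll d$, for $1\leq j\leq n$, with $x'\ll\sum z_j'$ and $\sum z_j\leq x$. By (O7) there is $t\leq d,\sum z_j$ that dominates every $z_j'$. Then $x'\ll nt$.
\end{proof}

Repeated use of (1) shows that, if $w\ll\infty c$ and $m\geq1$, there are $c_1,\dots,c_m$ with $\sum c_j\leq c$ and $w\ll\infty c_j$ for each $j$.

The following lemma is the main step. A telescoping sum produces one large element $y$ with $y\ll y+t$, and (Z) cuts a piece of the right size out of it.

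\begin{lemma}\label{window}
If $x'\ll x\leq\infty c$, there are $z',z$ with $x'\leq z'\ll z\leq x$ and $z\ll z'+c$.
\end{lemma}
\begin{proof}
Choose $x'\ll x_1\ll x$. By \ref{small}(1) there are $s'\ll s$ with $x_1+s\leq x$ and $x_1\ll\infty s'$. Apply \ref{small}(2) to $s'\ll s\leq\infty c$ and shrink the resulting element. This gives $t\ll c$ with $x_1+t\leq x$ and $x_1\ll\infty t$.

Choose $t_0\ll t$ and $n\geq1$ with $x_1\leq nt_0$, and then $t_0\ll t_1\ll\dots\ll t_n\ll t$. The element $y=t_0+\dots+t_{n-1}$ dominates $x_1$, and
$$y\ll t_1+\dots+t_n\leq y+t.$$
So $y\ll y'+t$ for some $y'\ll y$. By (O5) there is $e$ with $x'+e\leq y\leq x_1+e$. By (Z) there are $v\ll x_1$ and $e'\ll e$ with $y'\leq v+e'\leq y$. Both $x'+e'$ and $v+e'$ lie below $y$, and $y\ll v+e'+t$. Weak cancellation gives $x'\ll v+t$ and $v\ll v+t$.

Put $z=v+t$, and choose $z'\ll z$ with $x',v\ll z'$. Then $z\leq x_1+t\leq x$, and $z=v+t\ll z'+c$.
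\end{proof}

The second part of the next lemma is a variant of the approximate refinement in [Thiel and Vilalta, 2024a, \S7].

\begin{lemma}\label{split}
\begin{enumerate}
\item If $z'\ll z\leq l\ll u$, there are $v,c$ with $z'\ll v\leq z$ and $l\ll v+c\leq u$.
\item Let $l_j\ll w_j$ for $1\leq j\leq m$, and let $\sum w_j\ll y_1+y_2$. Then there are $z_{ji}$ with $l_j\ll z_{j1}+z_{j2}\leq w_j$ for each $j$, and $\sum_jz_{ji}\ll y_i$ for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $l\ll l_1\ll u$. By \ref{small}(1) there is $s$ with $l_1+s\leq u$ and $z\leq\infty s$. By \ref{window} there are $z'\leq v'\ll v\leq z$ with $v\leq v'+s$. Take $c$ with $v'+c\leq l_1\leq v+c$. Then $l\ll v+c\leq v'+s+c\leq u$.

(2) We use induction on $m$, the case $m=0$ being trivial. Choose $y_i'\ll y_i$ with $\sum w_j\ll y_1'+y_2'$. By (Z) there are $z_{1i}\ll z_i\ll y_i'$ with $l_1\ll z_{11}+z_{12}$ and $z_1+z_2\leq w_1$. Take $c_i$ with $z_{1i}+c_i\leq y_i'\leq z_i+c_i$. Then $\sum w_j\ll w_1+c_1+c_2$, so $\sum_{j>1}w_j\ll c_1+c_2$. Apply the induction hypothesis to this relation. The resulting elements satisfy $\sum_jz_{ji}\leq z_{1i}+c_i\leq y_i'\ll y_i$.
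\end{proof}

\subsection*{Complements}

\begin{lemma}\label{compl}
Let $a$ be thin.
\begin{enumerate}
\item If $a\ll\infty c$ and $c'\ll c$, then $a+c'\ll a+c$.
\item If $a\ll b$, there is exactly one $c$ with $a+c=b$. It satisfies $a\ll\infty c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $c'\ll c''\ll c$, and $s$ with $c''+s\leq c$ and $a\ll\infty s$. Then $a+c'\ll(a+s)+c''\leq a+c$.

(2) Suppose that $a\leq b'\ll b$. Choose $s$ with $b'+s\ll b$ and $a\ll\infty s$. By thinness, $a\leq a'+s$ for some $a'\ll a$. Take $d$ with $a'+d\leq b'\leq a+d$. Then
$$b'\leq a+d\leq b'+s\ll b.$$
The case $b'=a$ also provides $c_0$ with $a+c_0\ll b$ and $a\ll\infty c_0$, namely $c_0=s$. Using the displayed inequality repeatedly, we find $c_1,c_2,\dots$ such that $(a+c_n)_n$ is $\ll$-increasing with supremum $b$. By (W) the $c_n$ increase. Their supremum $c$ satisfies $a+c=b$ and $a\ll\infty c$.

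Suppose that also $a+d=b$. For $c'\ll c$, (1) gives $a+c'\ll a+d$, so $c'\ll d$. Thus $c\leq d$. Then $a\ll\infty d$, and the same argument gives $d\leq c$.
\end{proof}

\subsection*{A measure with thin values}

Constructing a monoid-valued measure by repeated splitting goes back to the theory of V-measures [Dobbertin, 1983]. Here we cannot split exactly, so each value is specified only up to an interval that shrinks as the construction proceeds.

\begin{proposition}\label{measure}
There are a countable lattice-ordered abelian group $G$, with positive cone $M$, and an additive map $\mu\colon M\to S$ such that:
\begin{itemize}
\item[\rm(M1)] if $x'\ll x$, there is $a\in M$ with $x'\ll\mu(a)\ll x$;
\item[\rm(M2)] every $\mu(a)$ is thin;
\item[\rm(M3)] if $\mu(a)\ll y_1+y_2$, then $a=a_1+a_2$ in $M$ with $\mu(a_i)\ll y_i$;
\item[\rm(M4)] if $x'\ll x\leq\mu(a)$, there is $b\in M$ with $a-b\in M$ and $x'\ll\mu(b)\ll x$.
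\end{itemize}
\end{proposition}
\begin{proof}
At each stage of the construction we have a finite set of {\em cells}, and each cell $F$ has a {\em window} $l(F)\ll u(F)$ in $S$. Two moves are allowed. We may add a new cell with any window. Or we may replace a cell $F$ by one or two cells $F_i$ with
$$l(F)\leq\sum l(F_i)\qquad\text{and}\qquad\sum u(F_i)\leq u(F).$$
Order the free abelian group on the cells of each stage coordinatewise. Identifying $F$ with $\sum F_i$ embeds each of these lattice-ordered groups in the next. Let $G$ be their union. At each stage, extend $l$ and $u$ additively to the positive cone. For $a\in M$, the values $l(a)$ increase from stage to stage and the values $u(a)$ decrease. Define $\mu(a)$ as the supremum of the $l(a)$. Then $\mu$ is additive, and $l(a)\leq\mu(a)\leq u(a)$ at every stage at which $a$ is present.

Fix a countable basis of $S$. We perform each of the countably many tasks below infinitely often, with the parameters $x',x,c,y_1,y_2$ ranging over the basis. At the start of a task, choose for each current cell an element $w(F)$ with $l(F)\ll w(F)\ll u(F)$, and extend $w$ additively. A cell $E$ of an earlier stage is now a sum $F_1+\dots+F_m$ of distinct current cells.

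{\em Task for $x'\ll x$.} Add a cell with this window.

{\em Task for $a\in M$ and $c$.} If $w(a)\not\ll\infty c$, replace $l$ by $w$. This ensures that $\mu(a)\not\ll\infty c$. Otherwise replace $u$ by $w$, and write $a=F_1+\dots+F_m$, allowing repetitions. Choose $c_j$ with $\sum c_j\leq c$ and $w(a)\ll\infty c_j$. For each $j$ in turn, use \ref{window} to shrink the window of $F_j$ so that $u(F_j)\ll l(F_j)+c_j$. Further shrinking preserves this relation. Hence $\mu(a)\leq u(a)\ll l(a)+c\leq\mu(a)+c$.

{\em Task for a cell $E$ and $y_1,y_2$.} If $w(E)\not\ll y_1+y_2$, replace $l$ by $w$. This ensures that $\mu(E)\not\ll y_1+y_2$. Otherwise apply \ref{split}(2) to the pairs $l(F_j)\ll w(F_j)$. Replace each $F_j$ by cells $F_{j1},F_{j2}$ with $u(F_{ji})=z_{ji}$, choosing the lower ends large enough for the move to be allowed. The elements $a_i=\sum_jF_{ji}$ satisfy $E=a_1+a_2$ and $\mu(a_i)\ll y_i$.

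{\em Task for a cell $E$ and $x'\ll x$.} Do nothing unless $x\leq l(E)$. In that case (Z) gives $z_j'\ll z_j\leq l(F_j)$ with $x'\ll\sum z_j'$ and $\sum z_j\ll x$. By \ref{split}(1) we can replace each $F_j$ by two cells, one of which has its window between $z_j'$ and $z_j$. The sum $b$ of these latter cells satisfies $b\leq E$ and $x'\ll\mu(b)\ll x$. If $x\ll\mu(E)$, then $x\leq l(E)$ from some stage on, so this task is eventually carried out.

By approximating arbitrary parameters with basis elements, we obtain (M1) and (M2), and also (M3) and (M4) when $a$ is a cell. Every element of $M$ is a sum of cells. It remains to show that (M3) and (M4) pass from $a$ and $a'$ to $a+a'$.

For (M4), let $x'\ll x\leq\mu(a)+\mu(a')$. By (Z) there are $z_1'\ll z_1\leq\mu(a)$ and $z_2'\ll z_2\leq\mu(a')$ with $x'\ll z_1'+z_2'$ and $z_1+z_2\ll x$. Apply (M4) to both pairs and add the results.

For (M3), let $\mu(a)+\mu(a')\ll y_1+y_2$. Write $a=a_1+a_2$ with $\mu(a_i)\ll y_i$. By \ref{compl}(2), $y_i=\mu(a_i)+c_i$ with $\mu(a_i)\ll\infty c_i$. Weak cancellation gives $\mu(a')\ll c_1+c_2$, so $a'=a_1'+a_2'$ with $\mu(a_i')\ll c_i$. By \ref{compl}(1), $\mu(a_i+a_i')\ll y_i$.
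\end{proof}

\section{Construction of the retraction}\label{retr}

\subsection*{A larger cone}

Fix $G$, $M$ and $\mu$ as in \ref{measure}. The symbols $\leq$, $g^+$ and $g^-$ refer to the lattice order of $G$. Put
$$P=\{b-a:\ a,b\in M,\ \mu(a)\ll\mu(b)\}.$$
This is a submonoid of $G$ containing $M$. If $g=b-a$ with $a,b\in M$, then $a=g^-+k$ and $b=g^++k$ for some $k\in M$. So, by (W), $g\in P$ if and only if $\mu(g^-)\ll\mu(g^+)$. For $g\in P$, use \ref{compl}(2) to define $\tau(g)\in S$ by
$$\mu(g^-)+\tau(g)=\mu(g^+).$$

\begin{lemma}\label{tau}
The map $\tau\colon P\to S$ is additive and extends $\mu$. Moreover:
\begin{enumerate}
\item if $g=b-a$ with $\mu(a)\ll\mu(b)$, then $\mu(a)+\tau(g)=\mu(b)$ and $\mu(a)\ll\infty\tau(g)$;
\item if $g,h\in P$ and $\tau(g)\ll\tau(h)$, then $h-g\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation in (1) follows by adding $\mu(k)$ to the definition of $\tau(g)$. By \ref{compl}(2), this equation characterizes $\tau(g)$ and implies $\mu(a)\ll\infty\tau(g)$. The characterization shows that $\tau$ is additive and extends $\mu$.

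For (2), write $g=b-a$ and $h=b'-a'$ as in (1). The element $\mu(a+a')$ is thin and is way below $\infty\tau(h)$. So \ref{compl}(1) gives
$$\mu(a'+b)=\mu(a+a')+\tau(g)\ll\mu(a+a')+\tau(h)=\mu(a+b').$$
Hence $h-g=(a+b')-(a'+b)\in P$.
\end{proof}

We first prove that $P$ has a decomposition property for strict inequalities.

\begin{lemma}\label{strict}
If $k\in P$ and $\tau(k)\ll y_1+y_2$, then $k=k_1+k_2$ in $P$ with $\tau(k_i)\ll y_i$.
\end{lemma}
\begin{proof}
Put $u=k^+$ and $w=k^-$. Choose $y_i'\ll y_i$ with $\tau(k)\ll y_1'+y_2'$, and $s_i$ with $y_i'+s_i\ll y_i$ and $y_i'\ll\infty s_i$. Choose $c'\ll c\ll\tau(k)$ with $\mu(w)\ll\infty c'$. By (Z) there are $c_i'\ll c_i\ll y_i'$ with $c'\leq c_1'+c_2'$ and $c_1+c_2\leq c$. By \ref{small}(2) there are $t_i\leq c_i,s_i$ with $c_i'\ll\infty t_i$.

Now $\mu(w)\ll\infty t_1+\infty t_2$. By (M3), $w=w_1+w_2$ with $\mu(w_i)\ll\infty t_i$. Thinness and \ref{compl}(1) give
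$$\mu(w_i)\ll\mu(w_i)+t_i\qquad\text{and}\qquad\mu(w)+t_1+t_2\leq\mu(w)+c\ll\mu(u).$$
By (M4) there is $u_1\leq u$ in $M$ with $\mu(w_1)\ll\mu(u_1)\ll\mu(w_1)+t_1$. Cancelling $\mu(u_1)$ gives $\mu(w_2)+t_2\ll\mu(u-u_1)$. So (M4) also gives $u_2\leq u-u_1$ in $M$ with $\mu(w_2)\ll\mu(u_2)\ll\mu(w_2)+t_2$. Thus $u_i-w_i\in P$, and $\tau(u_i-w_i)\leq t_i\leq s_i$ by (W).

Put $m=u-u_1-u_2\in M$. Then $k=m+(u_1-w_1)+(u_2-w_2)$, so $\mu(m)\leq\tau(k)\ll y_1'+y_2'$. By (M3), $m=m_1+m_2$ with $\mu(m_i)\ll y_i'$. The elements $k_i=m_i+u_i-w_i$ satisfy $\tau(k_i)\leq y_i'+s_i\ll y_i$.
\end{proof}

\begin{proposition}\label{refine}
The monoid $P$ has refinement.
\end{proposition}
\begin{proof}
Let $p_1+p_2=q_1+q_2$ in $P$. We first reduce to the case $p_1,p_2\in M$. Choose $c\ll\tau(p_1)$ with $\mu(p_1^-)\ll\infty c$. By thinness and (M4), there is $b\leq p_1^+$ in $M$ with
$$\mu(p_1^-)\ll\mu(b)\ll\mu(p_1^-)+c.$$
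Then $k=b-p_1^-$ lies in $P$, the difference $p_1-k$ lies in $M$, and $\tau(k)\ll c\leq\tau(q_1)+\tau(q_2)$. By \ref{strict} and \ref{tau}(2), $k=k_1+k_2$ with $k_i\in P$ and $q_i-k_i\in P$. It is enough to refine the equation $(p_1-k)+p_2=(q_1-k_1)+(q_2-k_2)$. So we may assume that $p_1\in M$ and, repeating the argument, that $p_2\in M$.

Now $q_1+q_2\geq0$ in the lattice order. So $u=q_1^+-q_2^-$ and $v=q_2^+-q_1^-$ lie in $M$, and $u+v=p_1+p_2$. Write $v=v_1+v_2$ with $0\leq v_j\leq p_j$. Since
$$\mu(q_2^-)\ll\mu(q_2^+)=\mu(v_1)+\mu(v_2)+\mu(q_1^-),$$
two applications of (M3) give $q_2^-=r_1+r_2+r$ in $M$ with $\mu(r_j)\ll\mu(v_j)$ and $\mu(r)\ll\mu(q_1^-)$. Put
$$z_j=v_j-r_j\in P,\qquad e=q_1^--r\in P,\qquad p_j'=p_j-z_j\in M.$$
Then $q_2=z_1+z_2+e$ and $q_1^+=r+p_1'+p_2'$. Therefore
$$\mu(r)+\tau(e)=\mu(q_1^-)\ll\mu(q_1^+)=\mu(r)+\mu(p_1')+\mu(p_2'),$$
and so $\tau(e)\ll\mu(p_1')+\mu(p_2')$. By \ref{strict} and \ref{tau}(2), $e=e_1+e_2$ with $e_j\in P$ and $p_j'-e_j\in P$. The four elements $p_j'-e_j$ and $z_j+e_j$ form a refinement. For fixed $j$ they add up to $p_j$, and summed over $j$ they give $q_1$ and $q_2$ respectively.
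\end{proof}

\subsection*{The characterization}

\begin{theorem}\label{mainC}
For a countably based, residually projectionless Cu-semigroup $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is zero-dimensional, weakly cancellative and satisfies {\rm(O5)} and {\rm(O7)};
\item $S$ is a retract of the interval semigroup of a countable interpolation group;
\item $S$ is a retract of an interval semigroup.
\end{enumerate}
In that case $S$ has Riesz interpolation.
\end{theorem}
\begin{proof}
By \ref{nec}, we need only show that (1) implies (2). By additivity and \ref{tau}(2), the subgroup $N=P\cap(-P)$ consists of the $g\in P$ with $\tau(g)=0$. By \ref{refine}, $G/N$ with positive cone $P/N$ is a countable interpolation group, and $\tau$ descends to an additive map on that cone. Let $T=\Lambda(P/N)$, and define
$$\iota(x)=\{g\in P/N:\tau(g)\ll x\},\qquad\sigma(X)=\sup_{g\in X}\tau(g).$$
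The supremum exists because $X$ is countable and directed. The map $\sigma$ is additive and monotone, and preserves suprema of increasing sequences.

The set $\iota(x)$ is downward closed. Given two of its elements, (M1) provides $a\in M$ with $\mu(a)\ll x$ such that both of their $\tau$-values are way below $\mu(a)$. By \ref{tau}(2), $a$ is a common upper bound. So $\iota(x)$ is an interval. Clearly $\iota$ is monotone, $\iota(0)=0$, and $\iota$ preserves suprema of increasing sequences. If $x\ll y$, choose $a$ with $x\ll\mu(a)\ll y$. Then $\iota(x)\leq a\leq\iota(y)$ in $T$, so $\iota$ preserves $\ll$.

We have $\iota(x)+\iota(y)\leq\iota(x+y)$ because addition preserves $\ll$. Conversely, if $\tau(g)\ll x+y$, then (M1) gives $a\in\iota(x)$ and $b\in\iota(y)$ with $\tau(g)\ll\mu(a+b)$. So $g$ lies below $a+b$, by \ref{tau}(2). Hence $\iota$ is additive. Finally, $\sigma\iota(x)=x$ by (M1).
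\end{proof}

\begin{corollary}\label{cstar}
Let $A$ be a separable C*-algebra of stable rank one such that no quotient of $A\otimes\K$ contains a nonzero projection. Then $\Cu(A)$ is zero-dimensional if and only if it is a retract of an interval semigroup.
\end{corollary}
\begin{proof}
By (C1) and (C2), $\Cu(A)$ is countably based and residually projectionless, and satisfies (W), (O5) and (O7). Apply \ref{mainC}.
\end{proof}

\begin{example}
Let $A$ be separable, $\mathcal W$-stable and of stable rank one. Its quotients are $\mathcal W$-stable, so they have trivial $K_0$. By cancellation of projections, their stabilizations contain no nonzero projections. By (C3) and \ref{cstar}, $\Cu(A)$ is a retract of an interval semigroup.
\end{example}

\begin{example}
The interval $[0,1]$, with maximum as addition, satisfies the hypotheses and condition (1) of \ref{mainC}. All its elements are thin and idempotent. So the thin elements need not form a cancellative monoid, and they cannot replace the cone $P$ as they do in the simple case.
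\end{example}

\subsection*{Scope of the results}

\noindent{\bf(1)} By \ref{mainB}, the assumption on projections cannot be removed from \ref{cstar}, even for nuclear, $\mathcal Z$-stable algebras. No unital algebra could show this. For unital $A$ of stable rank one, $\Cu(A)$ is zero-dimensional only if $A$ has real rank zero [Thiel and Vilalta, 2022], and $\Cu(A)$ is then itself an interval semigroup.

\medskip\noindent{\bf(2)} Axiom (O7) is necessary for a retraction, by \ref{nec}, and enters the construction only through \ref{small}(2). We do not know whether it follows from the other conditions in \ref{mainC}(1).

\medskip\noindent{\bf(3)} The countable basis is used to enumerate the tasks in \ref{measure}. We make no claim about \ref{mainC} without that assumption. The negative answers to (Q1) and (Q2) are not affected, since both counterexamples are countably based.

\section*{References}
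{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item R. Antoine, F. Perera, L. Robert and H. Thiel [2021], Edwards' condition for quasitraces on C*-algebras, {\em Proc. Roy. Soc. Edinburgh Sect. A} 151.
\item R. Antoine, F. Perera, L. Robert and H. Thiel [2022], C*-algebras of stable rank one and their Cuntz semigroups, {\em Duke Math. J.} 171; arXiv:1809.03984.
\item R. Antoine, F. Perera and H. Thiel [2018], Tensor products and regularity properties of Cuntz semigroups, {\em Mem. Amer. Math. Soc.} 251, no.~1199.
\item M. A. Asadi-Vasfi, H. Thiel and E. Vilalta [2023], Ranks of soft operators in nowhere scattered C*-algebras, arXiv:2310.00663.
\item K. T. Coward, G. A. Elliott and C. Ivanescu [2008], The Cuntz semigroup as an invariant for C*-algebras, {\em J. Reine Angew. Math.} 623.
\item M. Dadarlat [2004], Morphisms of simple tracially AF algebras, {\em Internat. J. Math.} 15.
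\item M. Dadarlat and T. A. Loring [1996], A universal multicoefficient theorem for the Kasparov groups, {\em Duke Math. J.} 84.
\item H. Dobbertin [1983], Refinement monoids, Vaught monoids, and Boolean algebras, {\em Math. Ann.} 265.
\item G. A. Elliott and G. Gong [1996], On the classification of C*-algebras of real rank zero, II, {\em Ann. of Math.} 144.
\item H. Lin [2001], Tracially AF C*-algebras, {\em Trans. Amer. Math. Soc.} 353.
\item H. Lin and M. R\o rdam [1995], Extensions of inductive limits of circle algebras, {\em J. London Math. Soc.} 51.
\item M. R\o rdam and W. Winter [2010], The Jiang--Su algebra revisited, {\em J. Reine Angew. Math.} 642.
\item J. Rosenberg and C. Schochet [1987], The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, {\em Duke Math. J.} 55.
\item H. Thiel and E. Vilalta [2022], Covering dimension of Cuntz semigroups, {\em Adv. Math.} 394; arXiv:2101.04522.
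\item H. Thiel and E. Vilalta [2024a], Nowhere scattered C*-algebras, {\em J. Noncommut. Geom.} 18; arXiv:2112.09877.
\item H. Thiel and E. Vilalta [2024b], Soft operators in C*-algebras, {\em J. Funct. Anal.} 286; arXiv:2304.11644.
\item A. S. Toms and W. Winter [2007], Strongly self-absorbing C*-algebras, {\em Trans. Amer. Math. Soc.} 359.
\end{list}}

\end{document}
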